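# A short proof, and a correction, of the small value estimate for Brownian intersection local times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_1,\dots,L_m$ be the local times of $m\ge2$ independent linear Brownian motions, each run for unit time or until it exits $(-1,1)$. For $q_1\ge\dots\ge q_m\ge1$ we give a short elementary proof that
$$\mathbb P\Big\{\int\prod_i L_i^{q_i}\,dx<\varepsilon\Big\}\asymp\varepsilon^{2/(1+q_1+q_2)}.$$
For $m=2$ this is the main theorem of Mörters and Ortgiese (2008). For $m\ge3$ it improves their upper bound and shows that their stated exponent $2/(1+q_1+\dots+q_m)$ is incorrect. The proof rests on one lemma about a single Brownian motion.

## 1. Introduction

Let $B_1,\dots,B_m$, with $m\ge 2$, be independent one-dimensional Brownian motions started at $0$. Let $L_i(x,t)$ be their local times and $\sigma_i$ their exit times from $(-1,1)$. Given powers $q_i\ge1$, put $q=q_1+\dots+q_m$ and
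$$X(t_1,\dots,t_m)=\int_{\mathbb R}\prod_{i=1}^m L_i(x,t_i)^{q_i}\,dx .$$
In 2003 Wenbo Li asked for the lower tail of $X(1,\dots,1)$. We write $f(\varepsilon)\asymp g(\varepsilon)$ if $f/g$ is bounded above and below by positive constants for $0<\varepsilon<1$.

### Previous results

The main result of Mörters and Ortgiese [3, Theorem 2] states that
$$\mathbb P\{X(\sigma_1,\dots,\sigma_m)<\varepsilon\}\asymp\varepsilon^{2/(1+q)}
\quad\text{and}\quad
\mathbb P\{X(1,\dots,1)<\varepsilon\}\asymp\varepsilon^{2/(1+q)}. \tag{1}$$
Their upper bound is proved in three stages. A multiscale decomposition modelled on a Galton–Watson tree gives a bound on the logarithmic scale. A recursion over scales sharpens it. A further double decomposition transfers it from exit times to fixed times.

Chen and Song [1] gave a different proof of the fixed-time statement for $m=2$ and $q_1=q_2=1$. They embed random walks and decompose at the first intersection. Generating functions then give the upper bound up to a logarithm, which a dyadic argument removes.

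These are the only proofs I know of, and I know of no earlier correction of (1).

### What is new

**Theorem.** *Label the motions so that $q_1\ge q_2\ge\dots\ge q_m\ge1$, and put $Q=1+q_1+q_2$. For any random times $T_i$ with $\sigma_i\wedge1\le T_i\le\sigma_i+1$,*
$$\mathbb P\{X(T_1,\dots,T_m)<\varepsilon\}\asymp\varepsilon^{2/Q},$$
*with constants depending only on $q_1,\dots,q_m$. In particular, this holds for $T_i=\sigma_i$ and for $T_i=1$.*

The theorem relates to (1) as follows.

* For $m=2$ we have $Q=1+q$, so it gives both statements of (1) in full.
* For $m\ge3$ we have $Q<1+q$. The upper bounds in (1) follow, with a strictly better exponent. **The lower bounds in (1) are therefore false for every $m\ge3$ and every choice of powers.** The theorem replaces them with the sharp ones. For example, when all $q_i=1$ the exponent is $2/3$ for every $m$, not $2/(m+1)$. Section 5 locates the faulty step in [3].

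The new ingredient is the proof of the upper bound. We attach to each path one number $\rho$, the largest $r$ such that its local time is at least $r$ on all of $[-r,r]$. A lemma about a single path shows that $\rho\le r$ has probability $O(r)$. We then restrict the integral $X$ to the interval given by the *second smallest* of $\rho_1,\dots,\rho_m$, and use independence.

This needs no non-intersection estimate, no sum over scales, and no preliminary bound to be improved later. Exit times and fixed times are treated together.

The lower bound uses the strategy of [3], also used in [1], of sending two motions in opposite directions. The devices used in the lemma, repeated trials and exponential killing, are classical.

## 2. A lemma about one Brownian motion

Under $\mathbb P_x$, let $B$ be a Brownian motion started at $x$, with filtration $(\mathcal F_t)$ and local time $L$. Write $\mathbb P=\mathbb P_0$. Let $H$ be the hitting time of $0$, let $\sigma(r)$ be the exit time from $(-r,r)$, and put $\sigma=\sigma(1)$.

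Besides the strong Markov property and the gambler's ruin formula, we use only the following textbook facts (see [2, 4]).

* $L$ is the jointly continuous occupation density of $B$, and $L(x,\cdot)$ increases only when $B=x$. Under $\mathbb P$, almost surely $L(0,t)>0$ for all $t>0$.
* Scaling space by $r$ and time by $r^2$ scales local time by $r$.
* $\mathbb E\,\sigma(r)=r^2$, $\ \mathbb E_x e^{-H}=e^{-\sqrt2|x|}$, and $\mathbb P\{\sigma\le t\}\le2e^{-1/(2t)}$.

Define
$$\tau(r)=\sigma(r)\wedge r^2,\qquad 
\rho=\max\{r\ge0:\ L(x,\sigma\wedge1)\ge r\text{ for all }|x|\le r\}.$$
The maximum exists by continuity, and $\rho\le1$. Note that $\tau(1)=\sigma\wedge1$.

**Lemma.** *There is a constant $C$ such that $\mathbb P\{\rho\le r\mid\mathcal F_{\tau(r)}\}\le Cr$ for all $r>0$.*

*Proof.* Say that a piece of the path *covers* if the local time it accumulates exceeds $r$ at every point of $[-r,r]$. If a piece covers, so does every piece containing it. If $B[0,\sigma\wedge1]$ covers, then $\rho>r$ by continuity.

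Since $L(\cdot,\sigma)$ is continuous and positive at $0$, there is a constant $K\ge2$ such that
$$\mathbb P\{L(x,\sigma)>1/K\text{ for all }|x|\le1/K\}\ge\tfrac12 .$$
Put $s=Kr$. By scaling,
$$\mathbb P\{B[0,\sigma(s)]\text{ covers}\}\ge\tfrac12. \tag{2}$$
We prove the lemma with $C=24K$, so we may assume $s<1$.

Let $\eta$ be an independent exponential time of mean one, put $\zeta=\sigma\wedge\eta$, and let
$$u=\sup_{|x|\le s}\mathbb P_x\{B[0,\zeta]\text{ does not cover}\}.$$
Start at $x\in[-s,s]$, and let $S$ be the first time after $H$ at which $|B|=s$. Then
$$\mathbb P_x\{\zeta\le S\}\le\mathbb P_x\{\sigma<H\}+\mathbb E_x[1-e^{-H}]+\mathbb E_x[S-H]\le s+\sqrt2\,s+s^2\le4s .$$
If $\zeta>S$ and $B[0,\zeta]$ does not cover, then neither $B[H,S]$ nor $B[S,\zeta]$ covers. By (2), the strong Markov property and the lack of memory of $\eta$, this has probability at most $u/2$. Hence $u\le4s+u/2$, that is, $u\le8s$.

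Since $\eta$ is independent of $B$ and $\mathbb P\{\eta\le\frac12\}>\frac13$, it follows that
$$\mathbb P_x\{B[0,\sigma\wedge\tfrac12]\text{ does not cover}\}\le24s\qquad\text{for }|x|\le s. \tag{3}$$
Finally, $\tau(r)\le r^2<\frac12$, and up to time $\tau(r)$ the path stays in $[-r,r]\subset[-s,s]$. Applying (3) to the path after $\tau(r)$ proves the lemma. ∎

In particular $\mathbb P\{\rho\le r\}\le Cr$ for all $r>0$. Thus $\rho>0$ almost surely, and
$$\mathbb E[\rho;\ \rho<r]\le Cr^2\quad(r>0),\qquad\qquad \mathbb E\,\rho^{-a}<\infty\quad(0<a<1). \tag{4}$$

## 3. Proof of the upper bound

As $X$ is nondecreasing in each time variable, it suffices to treat $X=X(\sigma_1\wedge1,\dots,\sigma_m\wedge1)$. Let $\rho_i$ and $\tau_i(r)$ be the quantities of Section 2 for $B_i$, and put
$$\xi_i(r)=r^{-1-q_i}\int_{-r}^rL_i(x,\tau_i(r))^{q_i}\,dx .$$
For fixed $r$, this variable is determined by $B_i$ up to time $\tau_i(r)$. By scaling, its law does not depend on $r$. Since $\int_{-1}^1L_i(x,\tau_i(1))\,dx=\sigma_i\wedge1$, Jensen's inequality gives
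$$\xi_i(1)\ge2^{1-q_i}(\sigma_i\wedge1)^{q_i}. \tag{5}$$
Hence $\xi_i(1)$ has finite negative moments of all orders.

**A pathwise bound.** Choose $j\ne k$ so that $\rho_j$ is the smallest and $\rho_k$ the second smallest of $\rho_1,\dots,\rho_m$. Put $r=\rho_k$. For each $i\ne j$ we have $L_i(\cdot,\sigma_i\wedge1)\ge\rho_i$ on $[-r,r]$. Also $\tau_j(r)\le\sigma_j\wedge1$, because $r\le 1$. Integrating over $[-r,r]$ only, we get
$$X\ \ge\ \xi_j(r)\,r^{1+q_j}\prod_{i\ne j}\rho_i^{q_i}\ =\ \xi_j(r)\,r\prod_{i=1}^m v_i^{q_i},\qquad\text{where }v_i=\rho_i\vee r .$$
All the $v_i$ lie in $[r,1]$, and $v_j=v_k=r$. Since $q_i\le q_2\le q_1$ for $i\ge2$,
$$\prod_i v_i^{q_i}\ \ge\ v_1^{q_1-q_2}\prod_i v_i^{q_2}\ \ge\ r^{q_1+q_2}\,\Pi_{jk},\qquad\text{where }\Pi_{jk}=\prod_{i\ne j,k}\rho_i^{q_2}.$$
(For $m=2$, $\Pi_{jk}=1$.) Therefore $X\ge\xi_j(\rho_k)\,\rho_k^Q\,\Pi_{jk}$, and a union bound gives
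$$\mathbb P\{X<\varepsilon\}\le\sum_{j\ne k}\mathbb P\big\{\rho_j\le\rho_k,\ \ \xi_j(\rho_k)\,\rho_k^Q\,\Pi_{jk}<\varepsilon\big\}. \tag{6}$$

**Estimating one term.** Fix $j\neq k$, and let $\xi$ be a copy of $\xi_j(1)$ independent of all the motions. Condition on every motion except $B_j$. Then $r=\rho_k$ and $\Pi_{jk}$ are constants, and the second event in (6) depends only on $B_j$ up to time $\tau_j(r)$. So the lemma applies, and gives the first inequality below:
$$
\begin{aligned}
\mathbb P\big\{\rho_j\le\rho_k,\ \xi_j(\rho_k)\,\rho_k^Q\,\Pi_{jk}<\varepsilon\big\}
&\le C\,\mathbb E\big[\rho_k;\ \xi\,\rho_k^Q\,\Pi_{jk}<\varepsilon\big]\\
&\le C^2\,\mathbb E\Big[\Big(\frac{\varepsilon}{\xi\,\Pi_{jk}}\Big)^{2/Q}\Big]\\
&=C^2\,\varepsilon^{2/Q}\ \mathbb E\big[\xi^{-2/Q}\big]\ \big(\mathbb E\,\rho^{-2q_2/Q}\big)^{m-2}.
\end{aligned}
$$
The second inequality is the first part of (4), applied to $\rho_k$, which is independent of $(\xi,\Pi_{jk})$. The last two expectations are finite by (5) and (4), because $2q_2<Q$. Summing over the $m(m-1)$ pairs in (6) proves the upper bound. ∎

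## 4. Proof of the lower bound

By monotonicity it suffices to treat $X=X(\sigma_1+1,\dots,\sigma_m+1)$. For $0<r<\frac12$ and a constant $M\ge1$, let $G_r$ be the event that $B$ does the following in succession:

1. It hits $2r$ before $-r$, and at that moment its local time is everywhere at most $Mr$.
2. It then hits $1$ before $r$.
3. It then stays above $\frac12$ for one unit of time.

By scaling, the probability of step 1 does not depend on $r$, and it tends to $\frac13$ as $M\to\infty$. Fix $M$ so large that this probability is positive and also
$$\mathbb P\{\sup_xL(x,\sigma+1)\le M\}\ge\tfrac12 .$$
Step 2 has conditional probability $r/(1-r)\ge r$. Step 3 has a positive conditional probability that does not depend on $r$. Thus $\mathbb P(G_r)\ge cr$ for some $c>0$. On $G_r$, the function $L(\cdot,\sigma+1)$ vanishes on $(-\infty,-r]$ and is at most $Mr$ on $[-r,r]$.

Now require that $G_r$ occurs for both $B_1$ and $-B_2$, and that $\sup_xL_i(x,\sigma_i+1)\le M$ for all $i\ge3$. This has probability at least $2^{2-m}c^2r^2$. On this event the integrand of $X$ vanishes outside $[-r,r]$, so
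$$X\le2r\,(Mr)^{q_1+q_2}M^{q-q_1-q_2}=2M^qr^Q .$$
Given $0<\varepsilon<1$, take $r=\frac12(\varepsilon/M^q)^{1/Q}$. Then $X<\varepsilon$ on an event of probability at least a constant times $\varepsilon^{2/Q}$. This completes the proof of the theorem. ∎

## 5. Remarks

**The faulty step in [3].** The lower bound in [3, Section 3.2] runs each motion until its exit time $\omega_i$ from $(-r,r)$, where $r=\varepsilon^{1/(1+q)}$. Afterwards it keeps the first two motions away from the origin, on opposite sides. It is then asserted that $X(\sigma_1,\dots,\sigma_m)=X(\omega_1,\dots,\omega_m)$.

This is correct for $m=2$. For $m\ge3$, however, only the factor $L_1^{q_1}L_2^{q_2}$ has been frozen. The other motions are free to return to its support, where they typically accumulate local time of order $1$ rather than $r$.

There is also a quick check, independent of Section 3, that (1) cannot hold in general. If all $q_i=1$, then
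$$X\ge2\,(\min_i\rho_i)\prod_i\rho_i\ge\prod_i\rho_i^2 .$$
By (4) and Markov's inequality, $\mathbb P\{X<\varepsilon\}=O(\varepsilon^a)$ for every $a<\frac12$, whatever the value of $m$. The exponent $2/(m+1)$ in (1) is below $\frac12$ as soon as $m\ge4$.

**All positive powers.** The theorem remains true for $q_1\ge\dots\ge q_m>0$. The assumption $q_i\ge1$ was used only in (5), to show that $\xi_i(1)$ has all negative moments. If $q_i<1$, use instead
$$\sigma_i\wedge1\le\xi_i(1)\,\big(\sup_xL_i(x,1)\big)^{1-q_i},$$
together with the fact that $\sup_xL_i(x,1)$ has finite moments of all positive orders [4, Chapter XI, §2].

**Negative moments.** For $p>0$, the theorem shows that $\mathbb E\,X(1,\dots,1)^{-p}<\infty$ if and only if $p<2/Q$. When all $q_i=1$, the threshold $2/3$ stated in [1] for two motions therefore holds for every $m\ge2$.
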